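\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\tth}{\widetilde h}

\title[Balanced configurations of four equal masses]{Symmetry of the balanced configurations of four equal masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{four-body problem, balanced configurations, relative equilibria, symmetry}

\begin{document}
\begin{abstract}
We study the configurations of four equal masses that admit a rigid motion in a Euclidean space of sufficiently high dimension. We prove that every such balanced configuration has a plane or an axis of symmetry. This answers a question of Chenciner and is the analogue, for relative equilibria in all dimensions, of Albouy's symmetry theorem for central configurations. The result holds for Newtonian attraction and for every force proportional to $r^{2a+1}$ with $a<1$, $a\ne0$. Our proof represents each pair of opposite edges by an interval of squared lengths. The balance equations become relations among three secant lines, and inequalities for divided differences exclude every nonsymmetric arrangement of the intervals. No computer is used. As a consequence, the balanced configurations form four explicit families.
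\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Consider four unit masses at distinct points $q_1,\dots,q_4$ of a Euclidean space, with center of mass at the origin, moving according to
\begin{equation}\label{eq:newton}
 \ddot q_i=\sum_{j\ne i}s_{ij}^{\,a}\,(q_j-q_i),\qquad s_{ij}=|q_i-q_j|^2 .
\end{equation}
Newtonian attraction is $a=-3/2$, and the logarithmic potential is $a=-1$. The shape and the forces are encoded by two symmetric matrices:
\[
 B_{ij}=\langle q_i,q_j\rangle,\qquad
 A_{ij}=-s_{ij}^{\,a}\ \ (i\ne j),\qquad A_{ii}=\sum_{j\ne i}s_{ij}^{\,a}.
\]
Following Albouy and Chenciner~\cite{AC}, the configuration is \emph{balanced} if $AB=BA$. Balanced configurations are those which admit a relative equilibrium motion in a space of sufficiently high dimension. They are also the critical points of the potential at fixed inertia spectrum; see~\cite{C1}. They include all central configurations.

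Three equal masses are balanced exactly when their triangle is isosceles. Chenciner~\cite{C3} asked whether a balanced configuration of four equal masses must likewise have some symmetry. The equation $AB=BA$ involves only the six numbers $s_{ij}$. He therefore distinguished \emph{real} solutions, which come from four points of a Euclidean space, from \emph{virtual} ones, which do not. We show that every real solution is symmetric. Since four points span at most three dimensions, we may place them in $\R^3$.

\begin{theorem}[Symmetry]\label{thm:main}
Let $a<1$ and $a\ne0$. Every balanced configuration of four equal masses in $\R^3$ has one of the following symmetries:
\begin{enumerate}
\item a reflection in a plane, which exchanges two bodies and fixes the other two;
\item a half-turn about a line, which exchanges the bodies in two pairs.
\end{enumerate}
More generally, any six positive numbers $s_{ij}$ satisfying $AB=BA$ are invariant under a transposition or a double transposition of the labels, whether or not they are squared Euclidean distances.
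\end{theorem}

\begin{corollary}[Relative equilibria]\label{cor:re}
For these exponents, the configuration of every relative equilibrium of four equal masses, in a Euclidean space of any dimension, has one of the two symmetries above.
\end{corollary}

Both restrictions on the exponent are needed. For $a=0$ every configuration is balanced, and for $a=1$ there are balanced tetrahedra with six different edges (Remark~\ref{rem:sharp}). We make no claim for $a>1$ or for five or more bodies.

\subsection{Relation to earlier work}
Albouy~\cite{A1} proved that every planar central configuration of four equal masses has an axis of symmetry, and he then classified these configurations in the Newtonian case~\cite{A2}. Huangfu and Shen~\cite{HS} recently completed the classification for all $a<-1$. These results concern finitely many shapes, whereas balanced shapes come in two-parameter families.

Chenciner studied balanced configurations near the regular tetrahedron in~\cite{C2}. In~\cite{C3} he described the symmetric equal-mass solutions for the logarithmic potential and looked for bifurcations from them. He found that a small part of the bifurcation locus is real, and left open whether it produces real nonsymmetric solutions. He also asked whether a virtual nonsymmetric branch can return to the real domain. Theorem~\ref{thm:main} excludes both possibilities.

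Asselle, Fenucci, and Portaluri~\cite{AFP} studied bifurcations of balanced configurations in $\R^4$, and Wang and Zhao~\cite{WZ} studied finiteness for four bodies in the plane. Doicu, Zhao, and Doicu~\cite{DZD} found numerically planar balanced configurations of four equal masses with no axis of symmetry in their plane. By Theorem~\ref{thm:main}, such configurations can only be parallelograms, whose axis is perpendicular to the plane. For more bodies the situation changes: eight equal masses already have nonsymmetric central configurations~\cite{MZ}.

We use a technique from the work of Huangfu and Meng~\cite[Section~3]{HM} on coorbital satellites. Paired variables are written as an average plus or minus a defect. The equations then have divided differences of the force as coefficients, and these are controlled by concavity of the force derivative. We also need the classical cross-ratio inequality for maps with nonpositive Schwarzian derivative~\cite{MS}. All the estimates used are proved below.

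\subsection{Outline of the method}
The six edges form three opposite pairs. The two squared lengths in each pair are the endpoints of an interval. The configuration is symmetric if two of the three intervals coincide, or if two of them reduce to points.

Suppose that neither happens. The balance equations then force all three intervals to have positive length. The longer edges of the three pairs either form a triangle or meet at a body. The equations also produce a number $g$ and an identity $gJ=2K$. Here $J$ is a combination of second divided differences of the force, and $K$ is a cubic polynomial in the squared distances. The cases are excluded as follows.

\begin{center}
\begin{tabular}{lll}
\toprule
Longer edges & Case & Main tool\\
\midrule
Form a triangle & $g\ge0$ & Signs of $J$ and $K$\\
Form a triangle & $g<0$ & Concavity of the force derivative\\
Meet at a body & Interval lengths not increasing & Secant lines; signs of $J$ and $K$\\
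Meet at a body & Interval lengths increasing & A bound for nested intervals\\
\bottomrule
\end{tabular}
\end{center}

Sections~\ref{sec:eq}--\ref{sec:id} contain the equations, estimates, and identities common to all cases. Sections~\ref{sec:minus} and~\ref{sec:plus} treat the two positions of the longer edges. Section~\ref{sec:class} lists the symmetric solutions, and Section~\ref{sec:end} completes the proof.

\section{Equations and variables measuring asymmetry}\label{sec:eq}
\subsection{The balance equations}
Put $\vp(s)=s^a$ if $a<0$ and $\vp(s)=-s^a$ if $0<a<1$. Replacing $s^a$ by $\vp(s)$ in $A$ does not affect the equation $AB=BA$. On $(0,\infty)$,
\begin{equation}\label{eq:signs}
 \vp'<0,\qquad \vp''>0,\qquad \vp'''<0.
\end{equation}
We write $\vp[x,y]$, $\vp[x,y,z]$, and so on for divided differences, with the usual meaning at repeated arguments. Set $h(x,y)=-\vp[x,y]$.

Define averages $m_i$ and defects $\tau_i$ by
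\[
 (s_{12},s_{34}),\ (s_{13},s_{24}),\ (s_{14},s_{23})
 \;=\;(m_i+\tau_i,\ m_i-\tau_i),\qquad i=1,2,3.
\]
Put $t_i=|\tau_i|$ and
\[
 I_i=[l_i,r_i]=[m_i-t_i,\ m_i+t_i],\qquad
 \Phi_i=h(l_i,r_i),\qquad \mu_i=\tfrac12\bigl(\vp(l_i)+\vp(r_i)\bigr).
\]
The secant line of $\vp$ over $I_i$ is $\Gamma_i(s)=\mu_i-\Phi_i(s-m_i)$. From now on, $(i,j,k)$ denotes a permutation of $(1,2,3)$.

\begin{lemma}[Balance equations]\label{lem:balance}
The equation $AB=BA$ is equivalent to
\begin{equation}\label{eq:balance}
 \tau_i\bigl\{2\Phi_i(m_j-m_k)+\mu_j-\mu_k\bigr\}=\tau_j\tau_k(\Phi_j-\Phi_k)
 \quad\text{for all }(i,j,k).
\end{equation}
\end{lemma}
\begin{proof}
Both matrices annihilate $(1,1,1,1)$. On its orthogonal complement, the form $B$ is the restriction of $-\frac12(s_{pq})$; this also defines $B$ in the virtual case. Use the orthonormal basis
\[
 \tfrac12(1,1,-1,-1),\qquad \tfrac12(1,-1,1,-1),\qquad \tfrac12(1,-1,-1,1).
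\]
In this basis $2B=(\sum m_i)\,\mathrm{Id}+X$ and $\frac12A=(\sum\mu_i)\,\mathrm{Id}-Y$, where
\[
 X_{ii}=-2m_i,\quad X_{jk}=\tau_i,\qquad Y_{ii}=\mu_i,\quad Y_{jk}=\Phi_i\tau_i .
\]
The $(j,k)$ entry of $XY-YX$ is the right side of \eqref{eq:balance} minus its left side.
\end{proof}

\subsection{Symmetry in terms of the intervals}
\begin{lemma}\label{lem:sym}
If two of the intervals coincide, then $(s_{pq})$ is invariant under a transposition. If two of them are points, it is invariant under a double transposition. For a configuration in $\R^3$, these permutations are realized by a reflection and a half-turn, respectively.
\end{lemma}
\begin{proof}
After relabeling, the two intervals are $I_2$ and $I_3$. If they coincide, then $m_2=m_3$ and $\tau_2=\pm\tau_3$. The two signs give invariance under $(34)$ and $(12)$, respectively. The two fixed bodies lie in the perpendicular bisector plane of the other two.

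If $\tau_2=\tau_3=0$, the distances are invariant under $(12)(34)$. Since $X_{12}=X_{13}=0$, the vector $q_1+q_2-q_3-q_4$ is orthogonal to $q_1-q_2$ and to $q_3-q_4$. Hence some line passes through the midpoints of these two edges and is perpendicular to both. It is the axis of the half-turn.
\end{proof}

By a \emph{nonsymmetric solution} we mean a solution of \eqref{eq:balance} with three distinct intervals in $(0,\infty)$, at most one of which is a point. Our task is to prove that none exists.

\section{Estimates for the force}\label{sec:force}
\subsection{Secant lines}
The following facts will often be used without further reference.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] The functions $h(x,y)$ and $\vp[x,y,z]$ are positive and strictly decreasing in each variable.
\item[(b)] If $I_j\ne I_k$, $m_j\le m_k$, and $t_j\ge t_k$, then $\Phi_j>\Phi_k$.
\item[(c)] We have $\Gamma_i>\vp$ in the interior of $I_i$ and $\Gamma_i<\vp$ outside $I_i$. If $I_k\subsetneq I_j$, then $\Gamma_j>\Gamma_k$ in the interior of $I_j$.
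\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:signs}. For (b), note that
\[
 h(m-t,m+t)=\frac12\int_{-1}^1|\vp'(m+tv)|\,dv
\]
and that $|\vp'|$ is strictly decreasing and strictly convex. The first assertion in (c) is strict convexity of $\vp$. For the second, compare the two lines at the endpoints of $I_j$.
\end{proof}

\subsection{A bound for nested intervals}
The next lemma is the only property of $\vp$ that we need beyond \eqref{eq:signs}.

\begin{lemma}\label{lem:nested}
Let $0<s_0<l'<l<r<r'$ and $c(s)=\vp[l,r,s]$. If $(l'-s_0)\,c(l')\le h(l,r)$, then
\[
 (r'-s_0)\,c(r')\ge(l'-s_0)\,c(l').
\]
\end{lemma}
\begin{proof}
First let $a\ge-1$ and put $\psi(s)=(s-s_0)\vp(s)$. Then $\psi'''=(a+1)\vp''-s_0\vp'''>0$. Hence $\psi[l,r,s]=(s-s_0)c(s)+\vp[l,r]$ increases with $s$, which proves the claim.

Now let $a\le-1$, so that $u=|\vp'|^{-1/2}$ is convex. Bounding $u$ above by its chord on $[x,y]$ gives
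\[
 h(x,y)=\frac1{y-x}\int_x^yu^{-2}\ge\frac1{u(x)u(y)},
 \qquad\text{so}\qquad
 \frac{\vp'(x)\vp'(y)}{(\vp(x)-\vp(y))^2}\le\frac1{(x-y)^2}.
\]
Integrate over $x\in[l',l]$ and $y\in[r,r']$. The right side gives
\[
 \log\Bigl(1+\frac{(l-l')(r'-r)}{(r-l)(r'-l')}\Bigr),
\]
and the left side gives the same expression for the images of the four points under $\vp$. Therefore
\begin{equation}\label{eq:cross}
 h(l',l)\,h(r,r')\le h(l,r)\,h(l',r').
\end{equation}
Write $\Phi=h(l,r)$, $\alpha=r-l'$, and $\beta=r'-l$. Then $h(l',l)=\Phi+\alpha c(l')$, $h(r,r')=\Phi-\beta c(r')$, and
\[
 h(l',r')=\Phi+\alpha c(l')-\beta c(r')-\alpha\beta\,\frac{c(l')-c(r')}{r'-l'}.
\]
Thus \eqref{eq:cross} is equivalent to
\[
 \frac1{c(r')}\le\frac1{c(l')}+\frac{r'-l'}{\Phi}.
\]
By hypothesis, the right side is at most $(r'-s_0)/\bigl((l'-s_0)c(l')\bigr)$.
\end{proof}

\section{Identities satisfied by a nonsymmetric solution}\label{sec:id}
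In Sections~\ref{sec:id}--\ref{sec:plus} we fix a hypothetical nonsymmetric solution.

\subsection{Reduced equations}
\begin{lemma}\label{lem:nondeg}
All $t_i$ are positive, and the $\Phi_i$ are not all equal.
\end{lemma}
\begin{proof}
Suppose that $\Phi_j=\Phi_k=\Phi$ and, say, $t_j\ge t_k$. Lemma~\ref{lem:basic}(b) gives $m_j>m_k$. Then $r_j>r_k$, and part (a) gives $l_j<l_k$. By part (c),
\begin{equation}\label{eq:inj}
 2\Phi(m_j-m_k)+\mu_j-\mu_k=\Phi(m_j-m_k)+(\Gamma_j-\Gamma_k)(m_j)\ne0.
\end{equation}
If $\tau_i=0$, equation \eqref{eq:balance} gives $\Phi_j=\Phi_k$. The other two equations become
\[
 2\Phi(m_k-m_i)+\mu_k-\mu_i=0,\qquad 2\Phi(m_j-m_i)+\mu_j-\mu_i=0,
\]
and their difference contradicts \eqref{eq:inj}. Thus no $\tau_i$ vanishes. If all $\Phi_i$ were equal, \eqref{eq:balance} would contradict \eqref{eq:inj} directly.
\end{proof}

Let $\eps$ be the sign of $\tau_1\tau_2\tau_3$. The longer edges of the three pairs meet at a body if $\eps=1$ and form a triangle if $\eps=-1$. Put $w_i=t_jt_k/t_i$. A longer interval has a smaller $w_i$. Moreover, $w_i\ge\max_n t_n$ for a shortest interval and $w_i\le\min_n t_n$ for a longest one. Equation \eqref{eq:balance} becomes
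\begin{equation}\label{eq:E}
 2\Phi_i(m_j-m_k)+\mu_j-\mu_k=\eps w_i(\Phi_j-\Phi_k),
\end{equation}
or equivalently
\begin{equation}\label{eq:Esec}
 (2\Phi_i-\Phi_k)(m_j-m_k)+(\Gamma_j-\Gamma_k)(m_j+\eps w_i)=0.
\end{equation}
This system is unchanged when the intervals are renumbered. We state the numbering in each argument.

For $u,v\in\R^3$, write
\[
 [u,v]=\sum_{\rm cyc}u_i(v_j-v_k)=(u_3-u_2)(v_1-v_2)+(u_2-u_1)(v_3-v_2).
\]
This is the determinant with columns $(1,1,1)$, $u$, $v$. Products and functions of vectors are taken componentwise. With $V(u)=(u_2-u_1)(u_3-u_1)(u_3-u_2)$, we have $[u,\vp(u)]=V(u)\,\vp[u_1,u_2,u_3]$.

The cyclic sum of \eqref{eq:E} is $[\Phi,2m+\eps w]=0$. Since the $\Phi_i$ are not all equal, there are real numbers $g$ and $b$ such that
\begin{equation}\label{eq:g}
 g\Phi_i=b+2m_i+\eps w_i,\qquad i=1,2,3.
\end{equation}

\subsection{Two determinant identities}
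For $j>k$, put
\[
 d_i=m_j-m_k,\qquad \delta_i=t_j-t_k,\qquad F_i=\Phi_j-\Phi_k.
\]
Let $R=\vp[r_1,r_2,r_3]$ and $L=\vp[l_1,l_2,l_3]$, so that $L>R>0$. Define
\begin{align}
 J&=[r,\vp(r)]+[l,\vp(l)]=R\prod_i(d_i+\delta_i)+L\prod_i(d_i-\delta_i),\label{eq:J}\\
 K&=4d_1d_2d_3-\sum_id_i\delta_j\delta_k-\eps\,\delta_1\delta_2\delta_3.\label{eq:K}
\end{align}
Sums such as the one in \eqref{eq:K} have one term for each $i$. The first identity below is a form of the Albouy--Chenciner equation attached to a triple of bodies~\cite{AC}.

\begin{lemma}\label{lem:det}
We have
\begin{align}
 [m-\eps t,\ \vp(m-\eps t)]&=[m,\ \vp(m+\eps t)],\label{eq:tri}\\
 gJ&=2K.\label{eq:cubic}
\end{align}
\end{lemma}
\begin{proof}
Put $y=\Phi t$, so that $\vp(m\pm t)=\mu\mp y$. Multiplying \eqref{eq:E} by $t_i$ and summing cyclically gives $2[y,m]+[t,\mu]+\eps[t,y]=0$. By bilinearity, this is \eqref{eq:tri}.

Next, $J=2[m,\mu]-2[t,y]$. Since $w_iw_j=t_k^2$, equations \eqref{eq:E} and \eqref{eq:g} give
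\begin{equation}\label{eq:gmu}
 g\mu_i=\text{const}-2bm_i+4m_jm_k-t_i^2,\qquad
 gy_i=bt_i+2m_it_i+\eps t_jt_k.
\end{equation}
The bracket of $u$ with the vector $(u_2u_3,u_1u_3,u_1u_2)$ is $V(u)$. Hence
\[
 \tfrac12gJ=4V(m)-[m,t^2]-2[t,mt]-\eps V(t).
\]
Finally, $[m,t^2]+2[t,mt]$ is the derivative of $V(t+xm)$ at $x=0$, which is $\sum d_i\delta_j\delta_k$.
\end{proof}

\begin{lemma}[Two special orderings]\label{lem:order}
\begin{enumerate}
\item[(a)] In no numbering do we have both $l_1\le l_2\le l_3$ and $r_1\le r_2\le r_3$.
\item[(b)] If $t_1\le t_2\le t_3$ and $m_1\ge m_2\ge m_3$, then all $F_i>0$ and $J<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Such a numbering would give $d_i>0$, $|\delta_i|\le d_i$, and $F_i<0$. Then $J\ge0$ and $K\ge0$. Moreover, $K=0$ only if $\delta_i=\eps d_i$ for all $i$, and in that case $J>0$. Thus \eqref{eq:cubic} requires $g\ge0$. On the other hand, if $I_i$ is a shortest interval, then
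\[
 |w_j-w_k|=\Bigl(\frac{t_i}{t_j}+\frac{t_i}{t_k}\Bigr)|\delta_i|<2d_i.
\]
So \eqref{eq:g} gives $gF_i>0$, and hence $g<0$.

(b) Lemma~\ref{lem:basic}(b) gives $F_i>0$. We have $|\delta_i+d_i|\le\delta_i-d_i$ and $\delta_i-d_i>0$. Since $L>R$, formula \eqref{eq:J} gives $J<0$.
\end{proof}

\subsection{An auxiliary function when $g<0$}\label{sec:aux}
Suppose $g<0$. Equations \eqref{eq:signs} and \eqref{eq:E} are preserved if we multiply $\vp$ by a positive constant or translate its variable. We may therefore normalize
\begin{equation}\label{eq:norm}
 g=-1,\qquad m_1+m_2+m_3=0,\qquad \Phi_i=\kappa-2m_i-\eps w_i,
\end{equation}
where $\kappa=-b$. Define
\[
 f(s)=\vp(s)-s^2+\kappa s,\qquad \tth(x,y)=-f[x,y]=h(x,y)+x+y-\kappa.
\]
We still have $f'''<0$. Thus $f[x,y,z]$ decreases in each variable, and $\tth$ is the mean of the convex function $-f'$.

\begin{lemma}\label{lem:aux}
Under \eqref{eq:norm}, put $O_i=\kappa-5m_i-\eps t_i$. Then $\tth(l_i,r_i)=-\eps w_i$ and
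\begin{equation}\label{eq:refl}
 \bigl(\tth(r_j,r_k)-\eps t_i\bigr)(r_j-r_k)
 =\bigl(\tth(l_j,l_k)-\eps t_i\bigr)(l_j-l_k)=O_i\,(m_j-m_k).
\end{equation}
If $m_i$ is a smallest midpoint, then $O_i>0$.
\end{lemma}
\begin{proof}
The first assertion is \eqref{eq:norm}. By \eqref{eq:gmu}, $\mu_i=\text{const}-2\kappa m_i-4m_i^2+t_i^2$. Hence
\[
 f(m_i\pm t_i)=\text{const}-5m_i^2-\kappa m_i\pm\eps t_jt_k.
\]
Subtracting these values for two indices gives \eqref{eq:refl}.

Let $I_n$ be a shortest interval if $\eps=1$ and a longest one if $\eps=-1$. Then
\[
 O_i=\Phi_n+(2m_n-5m_i)+\eps(w_n-t_i).
\]
The first term is positive and the last is nonnegative. The middle term is nonnegative when $m_i$ is smallest, since then $m_i\le m_n$ and $m_i\le0$.
\end{proof}

\section{The longer edges form a triangle}\label{sec:minus}
In this section $\eps=-1$.

\subsection{Midpoints and lengths in opposite orders}
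When $t_1\le t_2\le t_3$, put
\[
 \sigma_i=\frac{t_i}{t_j}+\frac{t_i}{t_k},\qquad e_i=\sigma_i\delta_i=|w_j-w_k|.
\]
Then \eqref{eq:g} gives
\begin{equation}\label{eq:gF}
 gF_i=2d_i+e_i.
\end{equation}

\begin{lemma}\label{lem:opp}
In no numbering do we have both $t_1\le t_2\le t_3$ and $m_1\ge m_2\ge m_3$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:order}(b), it suffices to show that $J\ge0$. Put $c_i=-2d_i=e_i-gF_i\ge0$. Then
\[
 2K=\sum_ic_i\delta_j\delta_k+2\delta_1\delta_2\delta_3-c_1c_2c_3.
\]
The identity $\sigma_1\sigma_2\sigma_3=\sigma_1+\sigma_2+\sigma_3+2$ gives
\[
 e_1e_2e_3=\sum_ie_i\delta_j\delta_k+2\delta_1\delta_2\delta_3.
\]
If $g>0$, then $0\le c_i<e_i$. Multiplying the last identity by $\prod(c_i/e_i)$ shows that $K\ge0$, and hence $J\ge0$.

For $g\ne0$, substituting $c_i=e_i-gF_i$ in \eqref{eq:cubic} gives
\begin{equation}\label{eq:Jexp}
 J=\sum_iF_i(e_je_k-\delta_j\delta_k)-g\sum_ie_iF_jF_k+g^2F_1F_2F_3.
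\end{equation}
This formula also holds for $g=0$. Indeed, it is an algebraic consequence of \eqref{eq:E} and \eqref{eq:g}, with $J=2[m,\mu]-2[t,\Phi t]$. For fixed $t$ and $\Phi$ and arbitrary $g$, those equations determine $m$ and $\mu$ up to additive constants, as polynomials in $g$. Both sides of \eqref{eq:Jexp} are therefore continuous in $g$.

Since $\sigma_j\sigma_k>1$ and $F_i>0$, every term of \eqref{eq:Jexp} is nonnegative when $g\le0$.
\end{proof}

\subsection{The remaining arrangements}
\begin{proposition}\label{prop:minus}
There is no nonsymmetric solution with $\eps=-1$.
\end{proposition}
\begin{proof}
\emph{The case $g\ge0$.} Number the intervals so that $t_1\le t_2\le t_3$. If $g=0$, then \eqref{eq:gF} gives $d_i\le0$ for all $i$, contrary to Lemma~\ref{lem:opp}. So let $g>0$. If $F_i\le0$, then \eqref{eq:gF} gives $d_i\le0$, contrary to Lemma~\ref{lem:basic}(b). Hence $\Phi_1<\Phi_2<\Phi_3$.

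Suppose that $d_i=m_j-m_k>0$, where $j>k$. Then $r_j>r_k$ and $\Phi_j>\Phi_k$, so $l_j<l_k$. The function $\Gamma_j-\Gamma_k$ is decreasing and positive at $m_j$. It is therefore positive at $m_j-w_i$, and \eqref{eq:Esec} gives $2\Phi_i<\Phi_k$. This is possible only for $i=1$. In view of Lemma~\ref{lem:opp}, we obtain
\[
 d_3<d_2\le0,\qquad 0<d_1<\delta_1.
\]
Consequently
\[
 K=4d_1d_2d_3-d_2\delta_1\delta_3-d_3\delta_1\delta_2+(\delta_1-d_1)\delta_2\delta_3\ge0,
\]
and so $J\ge0$.

Now use \eqref{eq:Esec} with $(i,j,k)=(3,1,2)$. It shows that $\Gamma_2>\Gamma_1\ge\vp$ at the point $m_1-w_3\in I_1$. This point lies in $I_2$, and so $l_1\le r_2$. We also have $r_1\ge l_3$. Hence
\begin{align*}
 0<F_1&=(\delta_1-d_1)\,\vp[l_3,l_2,r_2]-(\delta_1+d_1)\,\vp[l_3,r_2,r_3]\\
 &\le(\delta_1-d_1)L-(\delta_1+d_1)R.
\end{align*}
For $i=2,3$ we have $|\delta_i+d_i|\le\delta_i-d_i$ and $\delta_i-d_i>0$. Thus \eqref{eq:J} gives $J<0$, a contradiction.

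\medskip
\emph{The case $g<0$.} Number the intervals so that $m_1\le m_2\le m_3$, and normalize as in Section~\ref{sec:aux}. Suppose that $(r_3-r_2)(l_3-l_2)<0$, so that one of $I_2,I_3$ lies inside the other. Then
\[
 \tth(l_2,l_3)+\tth(r_2,r_3)-w_2-w_3=-f[l_2,l_3,r_2,r_3]\,(r_3-l_2)(r_2-l_3)>0.
\]
But \eqref{eq:refl} gives
\[
 \bigl(\tth(l_2,l_3)+\tth(r_2,r_3)+2t_1\bigr)(r_3-r_2)(l_3-l_2)=2O_1(m_3-m_2)^2\ge0,
\]
a contradiction. Hence $l_2\le l_3$, $r_2\le r_3$, and $m_2<m_3$.

If $l_2<l_1$, then $r_1<r_2$, so $[r,\vp(r)]\ge0$. At the same time,
\[
 [m,\vp(l)]=(m_3-m_2)\bigl(\vp(l_1)-\vp(l_2)\bigr)+(m_2-m_1)\bigl(\vp(l_3)-\vp(l_2)\bigr)<0,
\]
contrary to \eqref{eq:tri}. Thus $l_1\le l_2$. Lemma~\ref{lem:order}(a) now gives $r_1>r_2$, and so $t_1>t_2$. Lemma~\ref{lem:opp}, in the reversed numbering, gives $t_3>t_2$. Therefore $w_2>\max\{w_1,w_3\}$.

However, $\tth(m-t,m+t)$ is convex in $m$ and nondecreasing in $t$, because $-f'$ is convex. Since $m_1\le m_2\le m_3$ and $t_2$ is smallest,
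\[
 w_2=\tth(l_2,r_2)\le\max\{\tth(l_1,r_1),\tth(l_3,r_3)\}=\max\{w_1,w_3\}.
\]
This is a contradiction.
\end{proof}

\section{The longer edges meet at a body}\label{sec:plus}
In this section $\eps=1$. Expanding the secants in \eqref{eq:Esec} about $r_j$ and $r_k$ gives
\begin{equation}\label{eq:Eh}
 (2\Phi_i-H)(m_j-m_k)+(\Phi_k-H)(w_i-t_k)+(\Phi_j-H)(t_j-w_i)=0,
\end{equation}
where $H=h(r_j,r_k)$. We order the intervals by their midpoints and consider the four possible patterns of their lengths. Two of the patterns need the following lemma.

\begin{lemma}[Overlap]\label{lem:overlap}
If $m_1\le m_2\le m_3$, $t_2\ge t_3$, and $l_1\le l_2$, then $g<0$ and $r_1>l_3$.
\end{lemma}
\begin{proof}
We have $\Phi_2>\Phi_3$ and $2m_2+w_2<2m_3+w_3$, so $g<0$. Normalize as in Section~\ref{sec:aux}. Since $l_2<l_3$ and $O_1>0$, equation \eqref{eq:refl} gives
\[
 \tth(l_2,l_3)\ge t_1>0>\tth(l_3,r_3).
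\]
Hence $f[l_2,l_3,r_3]>0$. Suppose that $r_1\le l_3$. Then $f[l_1,l_2,r_1]$ and $f[l_2,r_1,l_3]$ are also positive, by monotonicity. It follows that
\[
 \tth(l_1,r_1)-\tth(l_2,l_3)=(l_2-l_1)f[l_1,l_2,r_1]+(l_3-r_1)f[l_2,r_1,l_3]\ge0.
\]
This contradicts $\tth(l_1,r_1)=-w_1<0$.
\end{proof}

\subsection{Decreasing lengths}
For this pattern it is convenient to number the intervals from right to left.

\begin{lemma}\label{lem:dec}
It is impossible that $m_1\ge m_2\ge m_3$ and $t_1\le t_2\le t_3$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:overlap}, in the reversed numbering, gives $g<0$ and $r_3>l_1$. Normalize as in Section~\ref{sec:aux}. Lemma~\ref{lem:order}(b) and \eqref{eq:cubic} give $K>0$. We shall show that $K\le0$.

Put $p_i=\delta_i+2d_i\le\delta_i$. Then $p_2=p_1+p_3$ and
\begin{equation}\label{eq:Kp}
 2K=p_1p_2p_3-\delta_1p_2p_3-\delta_2p_1p_3-\delta_3p_1p_2.
\end{equation}
Write $H_1=h(r_2,r_3)$ and $H_3=h(r_1,r_2)$. The equations \eqref{eq:refl} for the right endpoints, with $i=1$ and $i=3$, can be rearranged as
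\begin{align}
 p_1\bigl(\kappa-2m_1-t_3-\tfrac12H_1\bigr)&=\delta_1\bigl(p_3+\tfrac12H_1\bigr),\label{eq:p1}\\
 -p_3\bigl(\kappa-2m_3-t_2-\tfrac12H_3\bigr)&=\delta_3\bigl(p_2-\tfrac12H_3\bigr).\label{eq:p3}
\end{align}
Recall that $\kappa=\Phi_1+2m_1+w_1$ and $w_1\ge t_3$.

Suppose first that $p_3\ge0$. Then $r_2-r_1=(p_3+\delta_3)/2\ge0$. Since also $r_3>l_1$, we have $H_1\le\Phi_1$. The factor multiplying $p_1$ in \eqref{eq:p1} is therefore positive, and so $p_1\ge0$. Thus $0\le p_i\le\delta_i$ for all $i$, and \eqref{eq:Kp} gives $K\le0$.

Suppose now that $\rho=-p_3>0$. Then $\rho\le2|d_3|\le2|d_2|$. The factor multiplying $\rho$ in \eqref{eq:p3} is
\[
 C=\Phi_1+w_1-t_2-\tfrac12H_3+2|d_2|.
\]
We claim that
\begin{equation}\label{eq:C}
 C>\delta_1+2|d_2|-\rho\ge0.
\end{equation}
If $r_2\ge r_1$, this follows from $H_3\le\Phi_1$ and $w_1\ge t_3$. If $r_2<r_1$, then $|d_3|>\delta_3$, and so $\rho>|d_3|$. In that case
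\[
 H_3\le\Phi_2=\Phi_1+2|d_3|+w_1-w_2,
\]
and \eqref{eq:C} follows from $\frac12(w_1+w_2)\ge\sqrt{w_1w_2}=t_3$.

By \eqref{eq:p3}, $\delta_3p_2\ge C\rho>0$. Hence $p_2>0$ and $p_1=p_2+\rho>0$. Using $\delta_2-p_2=2|d_2|$ and \eqref{eq:C}, we obtain
\[
 2K=\rho\bigl(\delta_1p_2+2|d_2|p_1\bigr)-\delta_3p_1p_2\le\rho^2(p_1-\delta_1)\le0.\qedhere
\]
\end{proof}

\subsection{A longest or shortest interval in the middle}
\begin{lemma}\label{lem:long}
It is impossible that $m_1<m_2\le m_3$, $t_1<t_2$, and $t_2\ge t_3$.
\end{lemma}
\begin{proof}
These assumptions give $r_1<r_2$, $l_2<l_3$, and $\Phi_2>\Phi_3$.

Suppose first that $l_1\le l_2$. Lemmas~\ref{lem:order}(a) and~\ref{lem:overlap} give $r_2>r_3$ and $r_1>l_3$. Hence $H=h(r_1,r_2)<\Phi_3<\Phi_2<\Phi_1$. For $(i,j,k)=(3,2,1)$, equation \eqref{eq:Eh} reads
\[
 (2\Phi_3-H)(m_2-m_1)+(\Phi_1-\Phi_2)(w_3-t_1)+(\Phi_2-H)(t_2-t_1)=0.
\]
Since $w_3\ge t_1$, the left side is positive.

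Thus $l_2<l_1$. If $l_3\le l_1$, then $I_1\subset I_3$, and so $\Gamma_1\le\Gamma_3$ at $m_1+w_2\in I_1$. The left side of \eqref{eq:Esec} with $(i,j,k)=(2,1,3)$ is then negative. Hence $l_2<l_1<l_3$, and \eqref{eq:tri} gives
\[
 (m_3-m_2)\bigl(\vp(r_1)-\vp(r_2)\bigr)+(m_2-m_1)\bigl(\vp(r_3)-\vp(r_2)\bigr)=[l,\vp(l)]<0.
\]
It follows that $r_3>r_2$. The function $\Gamma_3-\Gamma_2$ is increasing and positive at $r_3$. Since $w_1\ge t_3$, equation \eqref{eq:Esec} with $(i,j,k)=(1,3,2)$ gives $2\Phi_1<\Phi_2$.

On the other hand, \eqref{eq:E} with $i=2$ says that
\[
 2\Phi_2(m_3-m_1)=\vp(r_1)-\vp(r_3)+\Phi_1(t_1-w_2)-\Phi_3(t_3-w_2).
\]
Here $w_2\le t_3$ and
\[
 \vp(r_1)-\vp(r_3)\le\Phi_1(r_3-r_1)<2\Phi_1(m_3-m_1).
\]
Also $t_1-w_2=t_1(t_2-t_3)/t_2\le t_2-t_3<m_3-m_2$. Therefore $2\Phi_2<3\Phi_1$, which contradicts $2\Phi_1<\Phi_2$.
\end{proof}

\begin{lemma}\label{lem:short}
It is impossible that $m_1\le m_2<m_3$, $t_1\ge t_2$, and $t_2<t_3$.
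\end{lemma}
\begin{proof}
These assumptions give $\Phi_1>\Phi_2$ and $w_1\le t_3$. If $w_1\ge t_2$, the point $m_3+w_1$ lies in $I_3$ and outside $I_2$. Both terms of \eqref{eq:Esec} with $(i,j,k)=(1,3,2)$ are then positive, which is impossible.

Thus $\omega=w_1/t_2=t_3/t_1<1$. Since $\Gamma_3\ge\vp$ at $m_3\pm t_2$, equation \eqref{eq:E} gives
\begin{align*}
 2\Phi_1(m_3-m_2)&=\Gamma_2(m_2+w_1)-\Gamma_3(m_3+w_1)\\
 &\le\sum_\pm\frac{1\pm\omega}2\bigl(\vp(m_2\pm t_2)-\vp(m_3\pm t_2)\bigr).
\end{align*}
By convexity,
\[
 2\Phi_1\le\frac{1-\omega}2\,|\vp'(l_2)|+\frac{1+\omega}2\,|\vp'(r_2)|.
\]
The second term is less than $\Phi_2$. For the first term, note that the subinterval $[l_1,m_1-t_2]$ of $I_1$ lies to the left of $l_2$. Hence
\[
 2t_1\Phi_1\ge(t_1-t_2)\,|\vp'(l_2)|\ge t_1(1-\omega)\,|\vp'(l_2)|.
\]
We obtain $2\Phi_1<\Phi_1+\Phi_2$, a contradiction.
\end{proof}

\subsection{Increasing lengths}
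This is the only case in which Lemma~\ref{lem:nested} is used.

\begin{lemma}\label{lem:inc}
It is impossible that $m_1<m_2<m_3$ and $t_1<t_2<t_3$.
\end{lemma}
\begin{proof}
These assumptions give $w_3<t_1<w_2<t_3<w_1$. Put
\[
 D=m_2-m_1,\quad d=m_3-m_2,\quad N=\Phi_1-\Phi_2,\quad F=\Phi_3-\Phi_2,\quad G=\Gamma_3-\Gamma_2.
\]
We shall derive incompatible upper and lower bounds for $N/F$.

\medskip
\emph{Step 1: the position of the intervals.} The point $m_3+w_2$ lies in $I_3$ and outside $I_1$. So \eqref{eq:Esec} with $(i,j,k)=(2,3,1)$ gives $\Phi_1>2\Phi_2$. With $(i,j,k)=(1,3,2)$ it then gives $G(m_3+w_1)<0$. Since $G(r_3)>0$ and $w_1>t_3$, the function $G$ is decreasing. Hence $F>0$ and $l_3<l_2$.

If $r_1\ge l_2$, then $h(r_1,r_3)<\Phi_2$. All three terms of \eqref{eq:Eh} with $(i,j,k)=(2,3,1)$ would then be positive. Thus $r_1<l_2$.

We now translate the variable so that $r_1=0$. Then
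\[
 l_1=-2t_1,\qquad l_2>0,\qquad D=m_2+t_1,\qquad r_2<2D.
\]
Write $\vp-\Gamma_2=cQ$, where $c(s)=\vp[l_2,r_2,s]$ and $Q(s)=(s-l_2)(s-r_2)$. Since $c$ is decreasing,
\begin{equation}\label{eq:N}
 N=\frac{c(l_1)Q(l_1)-c(0)Q(0)}{2t_1}\ge2D\,c(l_1).
\end{equation}
Similarly,
\begin{equation}\label{eq:F}
 2t_3F=c(l_3)Q(l_3)-c(r_3)Q(r_3).
\end{equation}
Equation \eqref{eq:Esec} with $(i,j,k)=(3,1,2)$ becomes
\begin{equation}\label{eq:E3}
 (\Phi_2+2F)D=c(0)\,l_2r_2+\frac{t_1(t_3-t_2)}{t_3}\,N.
\end{equation}

\medskip
\emph{Step 2: the bound for nested intervals.} We claim that
\begin{equation}\label{eq:H}
 r_3\,c(r_3)\ge l_3\,c(l_3).
\end{equation}
This is clear if $l_3\le0$. Suppose that $l_3>0$, and put $\lambda=l_2-l_3$. Then $\lambda<l_2$ and $\lambda<t_3-t_2$. Equations \eqref{eq:N}--\eqref{eq:E3} give
\[
 \frac{\Phi_2+2F}{c(l_3)}\ge\frac{l_2r_2}{D}+\frac{2t_1\lambda}{t_3},
 \qquad
 \frac{2F}{c(l_3)}\le\frac{\lambda(t_2+t_3)}{t_3}.
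\]
We have $r_2=D+t_2-t_1$ and $l_2/D=l_2/(l_2+t_1+t_2)\ge\lambda/(t_1+t_3)$. Subtracting the two inequalities therefore gives
\[
 \frac{\Phi_2}{c(l_3)}\ge l_3+\lambda\Bigl(\frac{t_2-t_1}{t_1+t_3}-\frac{t_2-2t_1}{t_3}\Bigr)
 =l_3+\frac{\lambda t_1(t_3-t_2+2t_1)}{t_3(t_1+t_3)}\ge l_3.
\]
Lemma~\ref{lem:nested}, applied in the original variable with $s_0=r_1$, proves \eqref{eq:H}.

Put $P=l_2r_2-l_3r_3$, so that $r_3Q(l_3)-l_3Q(r_3)=2t_3P$. By \eqref{eq:F} and \eqref{eq:H},
\begin{equation}\label{eq:FP}
 0<r_3F\le c(l_3)P.
\end{equation}
Since $Q(r_3)>Q(l_3)>0$, inequality \eqref{eq:H} also gives
\begin{equation}\label{eq:G}
 G(m_3)-m_3F=G(l_3+r_3)=\frac{r_3c(r_3)Q(r_3)-l_3c(l_3)Q(l_3)}{2t_3}\ge0.
\end{equation}

\medskip
\emph{Step 3: an upper bound for $N/F$.} Define $\nu$ by
\[
 \nu F=\mu_3-\mu_2+2\Phi_2d=G(m_3)+\Phi_2d.
\]
By \eqref{eq:G}, $\nu>m_3$. Equation \eqref{eq:E} with $i=1$, and the difference of the equations with $i=2$ and $i=3$, are
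\[
 w_1F=\nu F+2Nd,\qquad (w_2-w_3)N=(2D+w_2-\nu)F.
\]
Multiply the second equation by $w_1$. Using the first equation and the identities $w_1w_2=t_3^2$, $w_1w_3=t_2^2$, and $w_1t_1=t_2t_3$, we find
\[
 (t_3^2-t_2^2)N=(t_3^2+2t_2t_3)F+(2m_2-\nu)(\nu F+2Nd).
\]
Now $t_3^2-t_2^2=P+d(2m_2+d)$. Since $\nu>m_3=m_2+d$, we also have $2m_2-\nu<m_2-d$ and $\nu(2m_2-\nu)<m_2^2-d^2$. Hence
\begin{equation}\label{eq:star}
 N(P+3d^2)<FW,
\end{equation}
where
\begin{align*}
 W&=t_3^2+2t_2t_3+m_2^2-d^2=2m_2m_3+2t_2t_3-l_3r_3\\
 &=r_3(2m_2-l_3)-2l_2t_3.
\end{align*}

\medskip
\emph{Step 4: lower bounds for $N/F$.} If $l_3\ge l_1=-2t_1$, then $W<2Dr_3$. But \eqref{eq:N} and \eqref{eq:FP} give
\[
 NP\ge2D\,c(l_3)P\ge2Dr_3F,
\]
contrary to \eqref{eq:star}.

It remains to treat the case $\xi=-l_3>2t_1$. Put
\[
 S=l_2r_2+2Dt_1=D^2-(t_2^2-t_1^2)\le D^2.
\]
By \eqref{eq:N}, $c(0)\le N/(2D)$. So \eqref{eq:E3} gives $N/F>4D^2/S$. Since $r_3=2m_3+\xi>2D$, we have $P=l_2r_2+\xi r_3\ge S+\frac12\xi r_3$. Thus \eqref{eq:star} implies
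\[
 W>4D^2+2\xi r_3+\frac{12D^2d^2}{S}.
\]
On the other hand, $t_3=m_3+\xi$, and so
\[
 W=2m_3r_2+2t_2\xi+\xi r_3\le2m_2r_2+2dr_2+2\xi r_3.
\]
These two bounds are incompatible, because
\[
 4D^2-2m_2r_2\ge2D(2D-r_2)=2D(l_2+2t_1)\ge S
\]
and $S+12D^2d^2/S\ge4Dd\ge2dr_2$.
\end{proof}

\begin{proposition}\label{prop:plus}
There is no nonsymmetric solution with $\eps=1$.
\end{proposition}
\begin{proof}
Number the intervals so that $m_1\le m_2\le m_3$, placing the longer interval first when two midpoints agree. Then $t_1<t_2$ implies $m_1<m_2$, and $t_2<t_3$ implies $m_2<m_3$. The four possibilities
\[
 t_1\ge t_2\ge t_3,\qquad t_1<t_2\ge t_3,\qquad t_1\ge t_2<t_3,\qquad t_1<t_2<t_3
\]
are excluded by Lemmas~\ref{lem:dec}, \ref{lem:long}, \ref{lem:short}, and~\ref{lem:inc}, respectively.
\end{proof}

\section{A classification of the balanced configurations}\label{sec:class}
Each of the two symmetries reduces the balance equations to a single equation. Symmetric solutions were already studied in~\cite{C2,C3}. The new assertion in the next theorem is that there are no others.

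\begin{theorem}[Classification]\label{thm:class}
Let $a<1$ and $a\ne0$. A configuration of four equal masses is balanced if and only if, after relabeling, it belongs to one of the following families:
\begin{enumerate}
\item $s_{12}=s_{34}$, $s_{13}=s_{24}$, and $s_{14}=s_{23}$;
\item $s_{13}=s_{14}=s_{23}=s_{24}$;
\item $s_{13}=s_{24}=u$, $s_{14}=s_{23}=v$, and $h(u,v)=2h(s_{12},s_{34})$;
\item $s_{13}=s_{14}=u$, $s_{23}=s_{24}=v$, and
\[
 s_{34}=2(u+v)-3s_{12}-\frac{2\vp(s_{12})-\vp(u)-\vp(v)}{h(u,v)}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:minus} and~\ref{prop:plus} and Lemma~\ref{lem:sym}, we may assume invariance under $(12)(34)$ or under $(34)$.

In the first case $\tau_2=\tau_3=0$, and \eqref{eq:balance} reduces to
\[
 \tau_1(u-v)\bigl(2h(s_{12},s_{34})-h(u,v)\bigr)=0.
\]
The three factors give the first three families.

In the second case $I_2=I_3$ and $\tau_2=\tau_3=(u-v)/2$. Since $\mu_1-\Phi_1\tau_1=\vp(s_{12})$, equation \eqref{eq:balance} reduces to
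\[
 (u-v)\bigl\{\Phi_2(2m_2-2m_1-\tau_1)+\mu_2-\vp(s_{12})\bigr\}=0.
\]
The two factors give the second and fourth families. Both reductions are equivalences, so every configuration in the list is balanced.
\end{proof}

\begin{remark}[The exponent $a=1$]\label{rem:sharp}
For $\vp(s)=-s$, equation \eqref{eq:balance} is $\tau_i(m_j-m_k)=0$. It holds whenever $m_1=m_2=m_3$. Taking these averages equal to one, with small defects $0<\tau_1<\tau_2<\tau_3$, gives balanced tetrahedra with six different edges.
\end{remark}

\section{Completion of the proof}\label{sec:end}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:balance}, six positive numbers satisfying $AB=BA$ solve \eqref{eq:balance}. If they formed a nonsymmetric solution, Lemma~\ref{lem:nondeg} would give a sign $\eps=\pm1$. Propositions~\ref{prop:minus} and~\ref{prop:plus} exclude both signs, and neither uses the Euclidean realizability of the distances. Hence two intervals coincide or two are points, and Lemma~\ref{lem:sym} gives the symmetry.
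\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:re}]
Let $q$ be the matrix with columns $q_1,\dots,q_4$. A relative equilibrium has the form $e^{t\Omega}q$ with $\Omega$ skew-symmetric. Equation \eqref{eq:newton} then gives $\Omega^2q=-qA$. Therefore $BA=-q^T\Omega^2q$ is symmetric, and so $AB=BA$. Apply Theorem~\ref{thm:main} in a three-dimensional space containing the bodies.
\end{proof}

\end{document}
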